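\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\fX}{\mathfrak X}
\newcommand{\cX}{\mathcal X}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the shuffling theorem\\ for boxed plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The shuffling algorithm of Borodin and Gorin turns a uniformly random
plane partition in the $a\times b\times c$ box into a uniformly random
one in the $(a\mp1)\times(b\pm1)\times c$ box. We prove this by a local
argument: the old and the new surface are joined along a weighted seam,
and one telescoping sum moves the seam across the hexagon. The proof
uses no determinants, orthogonal polynomials or enumeration formulas,
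and it yields MacMahon's formula as a by-product.

The same argument leads to the determinantal correlation functions of
the dynamics on two-dimensional sections and to their bulk limits. Here
the one result that we quote is the Eynard--Mehta theorem.
\end{abstract}

\section*{Introduction}

Let $\Omega_{a\times b\times c}$ be the set of plane partitions that fit
in a box with sides $a,b,c$, or equivalently the set of lozenge tilings
of the hexagon with sides $a,b,c,a,b,c$. Borodin and Gorin \cite{BG}
found explicit Markov steps
$$
 P^\pm:\ \Omega_{a\times b\times c}\longrightarrow
 \Omega_{(a\mp1)\times(b\pm1)\times c}
$$
that cost $O((a+b)c)$ operations and carry the uniform measure to the
uniform measure. We call this statement the {\it shuffling theorem}. It
is a counterpart of domino shuffling \cite{EKLP}, and it gives a perfect
sampling algorithm; a different one is due to Krattenthaler \cite{Kr}.
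In \cite{BG} it is also shown that the resulting dynamics is
determinantal on certain two-dimensional sections of space-time, and the
bulk limits on these sections are computed.

Our aim is to give a simpler proof of the shuffling theorem, for the same
steps $P^\pm$ and all values of the parameters. We then derive the other
two results from it.

The proof in \cite{BG} starts from the exact law of a vertical slice of
the tiling, which is the Hahn ensemble \cite{J1}, \cite{Gor}. That law
comes from counting non-intersecting paths by determinants and evaluating
the determinants. It is used to build four families of stochastic
matrices, whose commutativity follows from the Cauchy--Binet formula. The
steps $P^\pm$ are then assembled by the method of \cite{DF}, \cite{BF}.
The extensions to non-uniform weights in \cite{BGR}, \cite{Be} follow the
same scheme, and we have not found a proof of another kind in the
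literature.

We never compute the law of a slice. Halfway through a step one sees the
new tiling to the left of a vertical line and the old tiling to the right
of it. We show that the probability of such a picture is proportional to
a product of linear factors along the line, the {\it seam weight}. Moving
the line by one unit preserves this property because the polynomial
$$
 \sum_{j=0}^l (p)_j\,(q+j+1)_{l-j}=\frac{(p)_{l+1}-(q)_{l+1}}{p-q},
 \qquad (p)_j=p(p+1)\cdots(p+j-1),
$$
is symmetric in $p$ and $q$. At the two vertical sides of the hexagon the
seam weight is constant, and the theorem follows.

Several ideas below are borrowed. The sequential update comes from
\cite{DF}, \cite{BF}, and its splitting into blocks from \cite{BG}. Our
exchange relation (Proposition \ref{P_exch}) is the commutation relation
of \cite[Section 2.5]{BG} conjugated by diagonal matrices. Turning a local
summation identity into a random move and dragging it through a lattice
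is the bijectivisation of Bufetov and Petrov \cite{BP}, see also
\cite{PS}; for domino shuffling as an exchange of transfer matrices see
\cite{CD}. What we add is the observation that after a suitable
conjugation the Vandermonde determinants disappear and all steps of the
paths have weight one. The relation then has a direct proof, and it
implies the theorem with no other input.

For a single tiling, the correlation kernel is due to Johansson \cite{J}
and its bulk limit to Gorin \cite{Gor}. Like \cite{Gor} and \cite{BG}, we
pass to the limit in spectral projections, a method from \cite{BO}.
However, we need no hypergeometric formula, contiguous relation or
difference equation for Hahn polynomials. A comparison of degrees
replaces them.

Section 1 fixes the notation. The exchange relation is proved in
Section 2 and the shuffling theorem in Section 3. In Section 4 we write
out the algorithm and check that it is the one of \cite{BG}. Sections 5
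and 6 treat the correlation functions and their limits.

\section{The model}

We use the coordinates of \cite{BG}: $N=c$, $T=a+b$, $S=b$. A tiling is
the same as a family of $N$ non-intersecting paths in the $(t,x)$-plane,
with steps $(1,0)$ and $(1,1)$, that join $(0,i)$ to $(T,S+i)$ for
$i=0,\dots,N-1$. For $0\le S,t\le T$ and $x\in\mathbb Z$ put
\begin{equation}\label{ABCD}
 A=x,\quad B=t+N-1-x,\quad C=S+N-1-x,\quad D=T-t-S+x.
\end{equation}
The vertical slice of the hexagon at time $t$ is
$$
 \fX^{S,t}=\{x\in\mathbb Z:\ A,B,C,D\ge0\}.
$$
Let $\cX^{S,t}$ be the set of tuples $X=(x_1<\dots<x_N)$ of points of
$\fX^{S,t}$. Write $X\prec Y$ if $y_i-x_i\in\{0,1\}$ for all $i$. Then
$\Omega_{a\times b\times c}$ becomes
$$
 \Omega(N,T,S)=\{X(0)\prec X(1)\prec\dots\prec X(T):\ X(t)\in\cX^{S,t}\}.
$$
The sets $\cX^{S,0}$ and $\cX^{S,T}$ have one element each, namely
$(0,\dots,N-1)$ and $(S,\dots,S+N-1)$.

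The {\it reflection} $(t,x)\mapsto(t,t+N-1-x)$ exchanges $S$ with $T-S$,
$A$ with $B$, and $C$ with $D$. It is a bijection from $\Omega(N,T,S)$
to $\Omega(N,T,T-S)$.

\section{Seam weights}

Fix $0\le S<T$. For $X\in\cX^{S,t}$ and $Y\in\cX^{S+1,t}$ define
\begin{equation}\label{W}
 W_t(X,Y)=\prod_{i:\,y_i=x_i}(x_i+T-t-S)\prod_{i:\,y_i=x_i+1}(x_i+1)
\end{equation}
if $X\prec Y$, and $W_t(X,Y)=0$ otherwise. The factors are the values of
$D$ and $A+1$ at $x_i$, so $W_t\ge0$. For $t=0$ and $t=T$ there is only
one pair $(X,Y)$, and
\begin{equation}\label{ends}
 W_0=(T-S)_N>0,\qquad W_T=(S+1)_N>0.
\end{equation}

\begin{proposition}\label{P_sym}
The polynomial $Q_l(p,q)=\sum_{j=0}^l(p)_j(q+j+1)_{l-j}$ is symmetric in
$p$ and $q$.
\end{proposition}

\begin{proof}
Since $p-q=(p+j)-(q+j)$, we have
$$
 (p-q)\,(p)_j(q+j+1)_{l-j}=(p)_{j+1}(q+j+1)_{l-j}-(p)_j(q+j)_{l-j+1}.
$$
Summing over $j$ gives $(p-q)Q_l(p,q)=(p)_{l+1}-(q)_{l+1}$.
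\end{proof}

\begin{proposition}[Exchange relation]\label{P_exch}
For $0\le t<T$, $X\in\cX^{S,t+1}$ and $Y\in\cX^{S+1,t}$,
\begin{equation}\label{exch}
 \sum_{U\in\cX^{S,t}:\ U\prec X}W_t(U,Y)\;=
 \sum_{Z\in\cX^{S+1,t+1}:\ Y\prec Z}W_{t+1}(X,Z).
\end{equation}
\end{proposition}

\begin{proof}
On the left we sum over $U$ with $U\prec X$ and $U\prec Y$, and on the
right over $Z$ with $X\prec Z$ and $Y\prec Z$. We may assume that
$|x_i-y_i|\le1$ for all $i$, since otherwise both sides vanish.

We may also let $U$ and $Z$ run over all increasing integer tuples with
these properties. Indeed, $u_i$ can miss $\fX^{S,t}$ only if $u_i=-1$ and
$y_i=0$, and $z_i$ can miss $\fX^{S+1,t+1}$ only if
$z_i=x_i=t+S+1-T$. In both cases the $i$th factor in \eqref{W} is zero.

If $x_i\ne y_i$, then necessarily $u_i=\min(x_i,y_i)$ and
$z_i=\max(x_i,y_i)$. Such an index contributes the same factor to both
sides, namely $y_i+T-t-S$ if $x_i=y_i+1$, and $y_i$ if $x_i=y_i-1$.

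If $x_i=y_i$, call the index {\it free}. Then $u_i\in\{x_i-1,x_i\}$ and
$z_i\in\{x_i,x_i+1\}$. Split the positions $x_i$ of the free indices into
maximal runs of consecutive integers, called {\it blocks}. The sequences
$\min(x_i,y_i)$ and $\max(x_i,y_i)$ increase strictly. Hence the conditions
$u_i<u_{i+1}$ and $z_i<z_{i+1}$ are automatic unless $i$ and $i+1$ belong
to one block, and both sums factor over the blocks.

Take a block $\{k,\dots,k+l-1\}$ and put $p=k+T-t-S-1$. For some
$j\in\{0,\dots,l\}$, the tuple $U$ lowers the bottom $j$ points of the
block and keeps the others. This has weight $(k)_j(p+j+1)_{l-j}$.
Likewise $Z$ keeps the bottom $j$ points, for some $j$, and raises the
others. This has weight $(p)_j(k+j+1)_{l-j}$. So the block contributes
$Q_l(k,p)$ on the left and $Q_l(p,k)$ on the right, and these are equal
by Proposition \ref{P_sym}.
\end{proof}

\section{Markov steps $S\mapsto S\pm1$}

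Given $X\in\Omega(N,T,S)$ with $S<T$, we build a random
$Y\in\Omega(N,T,S+1)$ from left to right. There is no choice for $Y(0)$.
For $t=0,\dots,T-1$ choose $Y(t+1)=Z\in\cX^{S+1,t+1}$ with probability
proportional to
\begin{equation}\label{rule}
 \one\{Y(t)\prec Z\}\;W_{t+1}(X(t+1),Z),
\end{equation}
using fresh randomness each time. This is the step $P^+$. For $S>0$, the
step $P^-$ from $\Omega(N,T,S)$ to $\Omega(N,T,S-1)$ is obtained by
reflecting, applying $P^+$, and reflecting back.

\begin{theorem}\label{T_main}
The steps $P^\pm$ are well defined for every $X$, so they are given by
stochastic matrices. They carry the uniform measure on $\Omega(N,T,S)$ to
the uniform measure on $\Omega(N,T,S\pm1)$.
\end{theorem}

\begin{proof}
It is enough to treat $P^+$. Let $X$ be uniform and put
$M=(T-S)_N\,|\Omega(N,T,S)|$. We claim that for each $t$, every collection
$$
 Y(0)\prec\dots\prec Y(t),\qquad X(t)\prec\dots\prec X(T)
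$$
of tuples from the respective slices occurs with probability
\begin{equation}\label{claim}
 W_t(X(t),Y(t))/M .
\end{equation}
For $t=0$ this holds by \eqref{ends}. Assume it for some $t<T$ and sum
over $X(t)$. By \eqref{exch}, the probability of
$Y(0),\dots,Y(t),X(t+1),\dots,X(T)$ is
$$
 \frac1M\sum_{Z:\ Y(t)\prec Z}W_{t+1}(X(t+1),Z).
$$
This sum is the normalizing constant of \eqref{rule}. In particular, that
constant is positive in every situation that can occur, whatever $X$ is.
When we multiply by the conditional probability of $Y(t+1)$, the sum
cancels, and we obtain \eqref{claim} for $t+1$.

For $t=T$ the claim says that every $Y\in\Omega(N,T,S+1)$ has the same
probability $(S+1)_N/M$.
\end{proof}

{\bf Remark.} These probabilities add up to one, so
$$
 \frac{|\Omega(N,T,S+1)|}{|\Omega(N,T,S)|}=\frac{(T-S)_N}{(S+1)_N}.
$$
As $|\Omega(N,T,0)|=1$, we have proved MacMahon's formula
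$|\Omega_{a\times b\times c}|=\prod_{j=1}^b (a+j)_c/(j)_c$.

\medskip

For later use we record the reflected form of \eqref{W}. Write
$W_t^+=W_t$, and for $X\in\cX^{S,t}$, $Y\in\cX^{S-1,t}$ put
\begin{equation}\label{Wminus}
 W^-_t(X,Y)=\prod_{i:\,y_i=x_i}(S+N-1-x_i)\prod_{i:\,y_i=x_i-1}(t+N-x_i)
\end{equation}
if $Y\prec X$, and $W_t^-(X,Y)=0$ otherwise. The factors are now $C$ and
$B+1$. By reflection, \eqref{exch} holds with $W^-$ and $S-1$ in place of
$W$ and $S+1$, and $P^-$ is given by \eqref{rule} with $W^-$ in place of
$W$.

\section{The steps as algorithms}

\subsection{Block description}

Let $\mathcal D(\alpha,\beta,l)$ be the law on $\{0,\dots,l\}$ whose
weights are proportional to $(\alpha)_j(\beta+j)_{l-j}$. Let $x_i$, $y_i$,
$z_i$ be the points of $X(t+1)$, $Y(t)$, $Y(t+1)$. The proof of
Proposition \ref{P_exch} shows that the blocks are updated independently,
as follows.

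\smallskip
$\bullet$ {\it Step $P^+$.} If $x_i\ne y_i$, set $z_i=\max(x_i,y_i)$. For
each block $\{k,\dots,k+l-1\}$ of positions $x_i=y_i$, draw $\xi$ from
$\mathcal D(k+T-t-S-1,\,k+1,\,l)$. Set $z_i=x_i$ for the bottom $\xi$
points of the block and $z_i=x_i+1$ for the others.

\smallskip
$\bullet$ {\it Step $P^-$.} If $x_i=y_i$, set $z_i=x_i$, and if
$x_i=y_i+2$, set $z_i=x_i-1$. The free indices are now those with
$x_i=y_i+1$. For each block $\{k,\dots,k+l-1\}$ of their positions $x_i$,
draw $\xi$ from $\mathcal D(k-N-t-1,\,k-N-S+1,\,l)$. Set $z_i=x_i-1$ for
the bottom $\xi$ points and $z_i=x_i$ for the others.

\smallskip
A block of length $l$ needs one random draw and $O(l)$ arithmetic
operations, so a step needs $O(NT)=O((a+b)c)$ operations. Starting from
the single element of $\Omega(N,T,0)$, we get an exactly uniform element
of $\Omega(N,T,S)$ in $O(NTS)$ operations.

\subsection{Comparison with the original definition}

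\begin{proposition}
The matrices $P^\pm$ coincide with the matrices $P^S_{S\mapsto S\pm1}$ of
\cite[Section 3]{BG}.
\end{proposition}

\begin{proof}
There $Y(t+1)=Z$ is drawn with probability proportional to a product of
two transition probabilities, from $Y(t)$ to $Z$ and from $Z$ to $X(t+1)$.
One contains the Vandermonde determinant of $Z$ and the other contains its
inverse. Up to a constant, what remains for $S\mapsto S+1$ is
$$
 \prod_{z_i=y_i}(y_i+T-t-S-1)\prod_{z_i=y_i+1}(N+S-y_i)
 \prod_{z_i=x_i}(N+S-x_i)\prod_{z_i=x_i+1}(x_i+1),
$$
and what remains for $S\mapsto S-1$ is
$$
 \prod_{z_i=y_i}(y_i+T-t-S+1)\prod_{z_i=y_i+1}(N+S-2-y_i)
 \prod_{z_i=x_i}(x_i+T-t-S)\prod_{z_i=x_i-1}(N+t+1-x_i),
$$
with the same restrictions on $Z$ as ours. Only the free indices give
factors that depend on $Z$. For either value of $z_i$, such a factor is
the $i$th factor of $W^\pm_{t+1}(X(t+1),Z)$ times a fixed positive number.
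That number is $N+S-x_i$ in the first case and $x_i+T-t-S$ in the second.
\end{proof}

{\bf Remark.} In \cite[Section 4.2]{BG} (arXiv version) the first two
parameters of $\mathcal D$ for $P^-$ are printed with the opposite signs.
The computation above shows that the matrix defined in that paper
corresponds to the signs given here.

\section{The dynamics and its correlation functions}

\subsection{Statement of the result}

Choose $S_0$ and signs $\epsilon_1,\epsilon_2,\dots$ so that
$S(r)=S_0+\epsilon_1+\dots+\epsilon_r$ stays in $[0,T]$. Let $X_0$ be
uniform on $\Omega(N,T,S_0)$, and obtain $X_r$ from $X_{r-1}$ by the step
$P^{\epsilon_r}$. For distinct triples $(r_j,t_j,x_j)$, $j=1,\dots,n$, the
correlation function is
$$
 R_n=\Prob\{x_j\in X_{r_j}(t_j)\text{ for all }j\}.
$$

Let $w^{S,t}(x)=1/(A!\,B!\,C!\,D!)$ on $\fX^{S,t}$. Denote by $H_i^{S,t}$,
$0\le i<|\fX^{S,t}|$, the orthonormal polynomials for this weight, with
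positive leading coefficients. They are Hahn polynomials, although we use
only their definition. The functions
$\Psi_i^{S,t}=\sqrt{w^{S,t}}\,H_i^{S,t}$ form an orthonormal basis of
$\ell_2(\fX^{S,t})$. For $i\ge|\fX^{S,t}|$ set $\Psi_i^{S,t}=0$.

With $s_+=\max(s,0)$, define for $0\le m<T$
$$
 \lambda_m(i)=\sqrt{(m+N-i)_+\,(T-m+N-1-i)_+}\,.
$$
This is positive for $i<N$. For $r\le r'$ and $t\ge t'$ put
$$
 c_i^{r,t;r',t'}=\prod_{m=t'}^{t-1}\frac{\lambda_m(i)}{\lambda_m(0)}
 \prod_{k=r}^{r'-1}\frac{\lambda_{m_k}(i)}{\lambda_{m_k}(0)},
 \qquad m_k=\min(S(k),S(k+1)).
$$

\begin{theorem}[{\cite[Theorem 5.1]{BG}}]\label{T_cor}
If $r_1\le\dots\le r_n$ and $t_1\ge\dots\ge t_n$, then
$R_n=\det[K(r_i,t_i,x_i;r_j,t_j,x_j)]_{i,j=1}^n$, where
$$
 K(r,t,x;r',t',x')=
 \begin{cases}
 \displaystyle\sum_{i<N}\frac{\Psi_i^{S(r),t}(x)\,\Psi_i^{S(r'),t'}(x')}
 {c_i^{r',t';r,t}},& r\ge r',\ t\le t',\\[4mm]
 \displaystyle-\sum_{i\ge N}c_i^{r,t;r',t'}\,
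 \Psi_i^{S(r),t}(x)\,\Psi_i^{S(r'),t'}(x'),&\text{otherwise.}
 \end{cases}
$$
\end{theorem}

\subsection{Sections}

By a {\it section} we mean a lattice path in the $(r,t)$-plane from
$(0,T)$ to some point $(r_*,0)$, each step of which either lowers $t$ or
raises $r$ by one. Number its vertices by $h=0,\dots,L$, and write
$Z_h=X_r(t)$ if the $h$th vertex is $(r,t)$. If the step from this vertex
lowers $t$, put $F_h(Z,Z')=\one\{Z'\prec Z\}$. If it raises $r$, put
$F_h=W_t^{\epsilon_{r+1}}$, taken with $S=S(r)$.

\begin{proposition}\label{P_sec}
The law of $(Z_0,\dots,Z_L)$ is proportional to
$\prod_{h=0}^{L-1}F_h(Z_h,Z_{h+1})$.
\end{proposition}

\begin{proof}
For the section that passes through $(0,0)$, this says that $X_0$ is
uniform. Every other section is reached from that one by flips
$$
 (r,t+1),\ (r,t),\ (r+1,t)\quad\longmapsto\quad
 (r,t+1),\ (r+1,t+1),\ (r+1,t).
$$
Before the flip, each vertex $(r',t')$ has $r'\le r$ or $t'\le t$. The
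tuple $X_{r'}(t')$ depends only on $X_0$ and on the randomness used at the
points $(r'',t'')$ with $r''\le r'$, $t''\le t'$. So the randomness used
at $(r+1,t+1)$ is independent of all the $Z_h$.

Now repeat the induction step of Theorem \ref{T_main}. Summing over
$X_r(t)$ turns the two factors at the corner into the left side of
\eqref{exch}. This cancels the normalizing constant in the conditional
law \eqref{rule} of $X_{r+1}(t+1)$. What is left of \eqref{rule} is the
pair of factors at the new corner.
\end{proof}

\subsection{Transfer matrices}

Identify $x\in\fX^{S,t}$ with the table
$\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ given by
\eqref{ABCD}. In this way we obtain all tables of nonnegative integers
with row sums $t+N-1$, $T-t+N-1$ and column sums $S+N-1$, $T-S+N-1$. The
size of the slice is one more than the least of these four sums.

Changing $t$ or $S$ by one moves a unit from one row or column, the
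{\it source}, to the other row or column. Let $\fX$ and $\fX'$ be the
slices before and after the change. If the table of $y\in\fX'$ arises from
that of $x\in\fX$ by moving a unit from an entry equal to $e$ to an entry
equal to $e'$, set $V(x,y)=\sqrt{e(e'+1)}$. Otherwise set $V(x,y)=0$. The
reverse change has the transposed matrix $V^*$. The three changes that
occur along a section are
\begin{equation}\label{V}
 \begin{array}{lll}
 t\mapsto t-1:& V(x,x)=\sqrt{B(D+1)},& V(x,x-1)=\sqrt{A(C+1)};\\[1mm]
 S\mapsto S+1:& V(x,x)=\sqrt{D(C+1)},& V(x,x+1)=\sqrt{B(A+1)};\\[1mm]
 S\mapsto S-1:& V(x,x)=\sqrt{C(D+1)},& V(x,x-1)=\sqrt{A(B+1)}.
 \end{array}
\end{equation}
Let $V_h$ be the matrix of the step from the $h$th vertex of a section.

\begin{proposition}\label{P_det}
The law of $(Z_0,\dots,Z_L)$ is proportional to
$\prod_h\det V_h(Z_h,Z_{h+1})$, where $V_h(Z,Z')$ is the submatrix with
rows $Z$ and columns $Z'$.
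\end{proposition}

\begin{proof}
Put $g=\sqrt{A!\,B!/(C!\,D!)}$ on each slice. After multiplication by
$g(y)/g(x)$, the entries $V(x,y)$ in the three lines of \eqref{V} become
$$
 1,\ 1;\qquad D,\ A+1;\qquad C,\ B+1.
$$
These are the factors of $F_h$. A minor of a two-diagonal matrix is the
product of its diagonal entries, because any inversion in a permutation
forces a zero entry. The factors $g$ cancel in the product over $h$,
except at the nonrandom ends $Z_0$ and $Z_L$. It remains to apply
Proposition \ref{P_sec}.
\end{proof}

\begin{proposition}\label{P_spec}
Suppose that $V$ corresponds to a change of $t$ or $S$ between the values
$m$ and $m+1$, in either direction. Let $\Psi_i$ and $\Psi_i'$ be the bases
on $\fX$ and $\fX'$. Then $V^*\Psi_i=\lambda_m(i)\Psi'_i$ for $i<|\fX|$.
Moreover, $\lambda_m(i)=0$ if $|\fX'|\le i<|\fX|$.
\end{proposition}

\begin{proof}
Let $\sigma$ and $\sigma'$ be the sums of the source for this change and
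for the reverse one. Then $\{\sigma,\sigma'\}=\{m+N,\ T-m+N-1\}$. If $w$
and $w'$ are the weights on $\fX$ and $\fX'$, then
$V(x,y)\sqrt{w'(y)/w(x)}=e$. The source consists of two entries of the
form $x+\alpha$ and $\sigma-x-\alpha$. So for every polynomial $f$ we have
$$
 V\bigl(\sqrt{w'}f\bigr)(x)=\sqrt{w(x)}\,
 \bigl[(x+\alpha)f(x+\delta-1)+(\sigma-x-\alpha)f(x+\delta)\bigr],
$$
where $\delta=0$ if the parameter decreases and $\delta=1$ if it
increases. (A term whose argument lies outside $\fX'$ has coefficient
zero.) For $f=x^i$ the bracket is $(\sigma-i)x^i$ plus terms of lower
degree.

Hence $\langle\Psi_i,V\Psi'_j\rangle=0$ for $i>j$. The same argument for
$V^*$ gives this for $i<j$. For $i<\min(|\fX|,|\fX'|)$ let $\kappa_i$ and
$\kappa_i'$ be the leading coefficients of the two orthonormal polynomials
of degree $i$. Using first $V$ and then $V^*$, we get
$$
 \langle\Psi_i,V\Psi'_i\rangle
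 =(\sigma-i)\frac{\kappa_i'}{\kappa_i}
 =(\sigma'-i)\frac{\kappa_i}{\kappa_i'} .
$$
Since $i\le\sigma$, this number is nonnegative, and so it equals
$\sqrt{(\sigma-i)(\sigma'-i)}=\lambda_m(i)$.

Finally, among the four row and column sums only that of the source
decreases. So $|\fX'|<|\fX|$ forces $|\fX'|=\sigma$, and $\lambda_m(i)=0$
for $i\ge\sigma$.
\end{proof}

{\bf Remark.} The matrices $V$ are the raising and lowering operators of
the two commuting actions of $\mathfrak{sl}_2$ on polynomials in the
entries of a $2\times2$ matrix. Proposition \ref{P_spec} is thus a form of
the classical link between Hahn polynomials and Clebsch--Gordan
coefficients \cite{Ko}. See \cite{Ku} for another use of $\mathfrak{sl}_2$
for boxed plane partitions.

\subsection{Computation of the kernel}

We quote the Eynard--Mehta theorem \cite{EM}. The following form is
\cite[Theorem 1.4]{BR} with identity matrices at the two ends.

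\begin{proposition}\label{P_EM}
Let $\fX_0,\dots,\fX_L$ be finite sets with $|\fX_0|=|\fX_L|=N$, and let
$V_h$ be $\fX_h\times\fX_{h+1}$ matrices. Put
$V_{h,h'}=V_h\cdots V_{h'-1}$, with $V_{h,h}=1$, and assume that $V_{0,L}$
is invertible. Suppose that random $N$-point sets $Z_h\subset\fX_h$ have
joint law proportional to $\prod_h\det V_h(Z_h,Z_{h+1})$. Then for distinct
pairs $(h_j,x_j)$,
$$
 \Prob\{x_j\in Z_{h_j}\text{ for all }j\}=\det[K_{h_i,h_j}(x_i,x_j)],
$$
where $K_{h,h'}=V_{h,L}V_{0,L}^{-1}V_{0,h'}-\one\{h<h'\}\,V_{h,h'}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T_cor}]
The points $(r_j,t_j)$ lie on a section. By Proposition \ref{P_det} we may
apply Proposition \ref{P_EM}, and we may first divide each $V_h$ by any
positive constant. Let $\Psi_i^h$ be the basis at the $h$th vertex.
Proposition \ref{P_spec} gives
$$
 V_{h,h'}=\sum_i\Lambda_i^{h,h'}\,\Psi_i^h\otimes\Psi_i^{h'},
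$$
where $\Lambda_i^{h,h'}$ is the product over the steps from $h$ to $h'$ of
the numbers $\lambda_m(i)$, each divided by the chosen constant. The last
assertion of that proposition takes care of the indices $i$ for which an
intermediate slice is too small.

The two end slices have $N$ points, and $\Lambda_i^{0,L}>0$ for $i<N$. So
$V_{0,L}$ is invertible, and
$$
 V_{h,L}V_{0,L}^{-1}V_{0,h'}=\sum_{i<N}
 \frac{\Lambda_i^{h,L}\Lambda_i^{0,h'}}{\Lambda_i^{0,L}}\,
 \Psi_i^h\otimes\Psi_i^{h'}.
$$
Therefore
\begin{equation}\label{K}
 K_{h,h'}=
 \begin{cases}
 \sum_{i<N}\bigl(\Lambda_i^{h',h}\bigr)^{-1}\,\Psi_i^h\otimes\Psi_i^{h'},
   &h\ge h',\\[1mm]
 -\sum_{i\ge N}\Lambda_i^{h,h'}\,\Psi_i^h\otimes\Psi_i^{h'},&h<h'.
 \end{cases}
\end{equation}
Taking $\lambda_m(0)$ as the constants gives the kernel of the theorem.
\end{proof}

\section{Bulk asymptotics}

Let $N$, $T$, $S_0$, $t_j$, $x_j$ depend on a parameter $\varepsilon\to0$
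in such a way that
$$
 \varepsilon\,(N,T,S_0,t_j,x_j)\to
 (\tilde N,\tilde T,\tilde S,\tilde t,\tilde x),\qquad
 \tilde N>0,\quad 0<\tilde S,\tilde t<\tilde T.
$$
The numbers $r_j$, the signs $\epsilon_k$ and the differences $t_i-t_j$,
$x_i-x_j$ stay fixed. Put
$$
 \tilde A=\tilde x,\quad \tilde B=\tilde t+\tilde N-\tilde x,\quad
 \tilde C=\tilde S+\tilde N-\tilde x,\quad
 \tilde D=\tilde T-\tilde t-\tilde S+\tilde x.
$$
We assume that the point is in the bulk. This means that these four
numbers are positive and that there is $\phi\in(0,\pi)$ with
$$
 \cos\phi=\frac{\tilde A\tilde D+\tilde B\tilde C-\tilde N(\tilde N+\tilde T)}
 {2\sqrt{\tilde A\tilde B\tilde C\tilde D}}.
$$
Set $\eta_1=\sqrt{\tilde A\tilde C/(\tilde B\tilde D)}$ and
$\eta_2=\sqrt{\tilde A\tilde B/(\tilde C\tilde D)}$. Let $\gamma_\pm$ be
the arc of the unit circle that goes from $e^{-\mathrm i\phi}$ to
$e^{\mathrm i\phi}$ through $\pm1$.

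\begin{theorem}[{\cite[Theorem 6.1]{BG}}]\label{T_bulk}
If $r_1\le\dots\le r_n$ and $t_1\ge\dots\ge t_n$, then
$R_n\to\det[\hat K_{ij}]_{i,j=1}^n$. Here, for $r_i\ge r_j$ and
$t_i\le t_j$,
$$
 \hat K_{ij}=\frac1{2\pi\mathrm i}\int_{\gamma_+}(1+\eta_1z)^{t_i-t_j}
 \prod_{k=r_j+1}^{r_i}(1+\eta_2z^{-\epsilon_k})^{-1}
 \frac{dz}{z^{x_i-x_j+1}},
$$
and for all other pairs
$$
 \hat K_{ij}=\frac1{2\pi\mathrm i}\int_{\gamma_-}(1+\eta_1z)^{t_i-t_j}
 \prod_{k=r_i+1}^{r_j}(1+\eta_2z^{-\epsilon_k})\,
 \frac{dz}{z^{x_i-x_j+1}}.
$$
\end{theorem}

We need a standard fact about strong convergence of operators, and we
include its proof.

\begin{proposition}\label{P_strong}
Let $G_\varepsilon$ be uniformly bounded self-adjoint operators that
converge strongly to $G$, and suppose that $1$ is not an eigenvalue of
$G$. If $f$ is bounded and continuous away from $1$, then
$f(G_\varepsilon)\to f(G)$ strongly.
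\end{proposition}

\begin{proof}
Fix a vector $\psi$, and let $\nu_\varepsilon$ and $\nu$ be its spectral
measures. They have a common bounded support and their moments converge,
so $\nu_\varepsilon\to\nu$ weakly. For any polynomial $q$,
$$
 \|f(G_\varepsilon)\psi-f(G)\psi\|\le\|f-q\|_{L_2(\nu_\varepsilon)}
 +\|q(G_\varepsilon)\psi-q(G)\psi\|+\|f-q\|_{L_2(\nu)}.
$$
Since $\nu(\{1\})=0$, the right side tends to $2\|f-q\|_{L_2(\nu)}$, and
this can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_bulk}]
Take a section through the points $(r_j,t_j)$ whose shape between them
does not depend on $\varepsilon$. This time divide $V_h$ by
$\lambda_m(N-1)=\sqrt{(m+1)(T-m)}$. By Proposition \ref{P_spec}, the matrix
$G_h=V_hV_h^*$ has eigenvalue $\lambda_m(i)^2/\lambda_m(N-1)^2$ on
$\Psi_i^h$. This eigenvalue is at least $1$ exactly when $i<N$. Let $\chi$
be the indicator of $[1,\infty)$, let $f(s)=\chi(s)/s$ with $f(0)=0$, and
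put $J_h=V_h^*f(G_h)$. Then \eqref{K} reads
\begin{equation}\label{Kop}
 K_{h,h'}=
 \begin{cases}
 J_{h-1}\cdots J_{h'},&h>h',\\
 \chi(G_h),&h=h',\\
 -(1-\chi(G_h))\,V_h\cdots V_{h'-1},&h<h'.
 \end{cases}
\end{equation}

Extend all matrices by zero to $\ell_2(\mathbb Z)$ and move the origin to
$x_1$. The finitely many matrices $V_h$ that we need are two-diagonal, and
by \eqref{V} their entries are uniformly bounded and converge. So $V_h$ and
$V_h^*$ converge strongly. The limit of $V_h$ is the Toeplitz matrix
$\frac1{2\pi\mathrm i}\oint v_h(z)z^{y-x-1}dz$ with symbol
$$
 v_h(z)=\sqrt{\frac{\tilde B\tilde D}{\tilde t(\tilde T-\tilde t)}}\,
 (1+\eta_1z)\qquad\text{or}\qquad
 v_h(z)=\sqrt{\frac{\tilde C\tilde D}{\tilde S(\tilde T-\tilde S)}}\,
 (1+\eta_2z^{\mp1}),
$$
for a step $t\mapsto t-1$ or $S\mapsto S\pm1$ respectively. We have
\begin{align*}
 \tilde t(\tilde T-\tilde t)&=(\tilde A+\tilde B)(\tilde C+\tilde D)
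   -\tilde N(\tilde N+\tilde T),\\
 \tilde S(\tilde T-\tilde S)&=(\tilde A+\tilde C)(\tilde B+\tilde D)
   -\tilde N(\tilde N+\tilde T).
\end{align*}
It follows that in both cases $|v_h(e^{\mathrm i\theta})|^2-1$ is a
positive multiple of $\cos\theta-\cos\phi$.

Thus $G_h$ converges strongly to the operator with symbol $|v_h|^2$, and
this operator has no eigenvalues. By Proposition \ref{P_strong},
$\chi(G_h)$ and $J_h$ converge strongly to the operators with symbols
$\one_{\gamma_+}$ and $v_h^{-1}\one_{\gamma_+}$. All factors in \eqref{Kop}
are uniformly bounded, so their products converge too. The limit of
$K_{h,h'}$ has symbol
$$
 \one_{\gamma_+}\prod_{k=h'}^{h-1}v_k^{-1}\quad(h\ge h'),\qquad\qquad
 -\one_{\gamma_-}\prod_{k=h}^{h'-1}v_k\quad(h<h').
$$
The minus sign is absorbed by the clockwise direction of $\gamma_-$. Hence
the $(i,j)$ entry of the matrix in Proposition \ref{P_EM} tends to
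$\rho_1^{t_i-t_j}\rho_2^{r_j-r_i}\hat K_{ij}$, where $\rho_1$ and $\rho_2$
are the two square roots in the formula for $v_h$. These powers do not
affect the determinant.
\end{proof}

\end{document}
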